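\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\fr}{\mathfrak}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lq}{\mathfrak q}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\Ld}{\mathfrak d}
\newcommand{\Le}{\mathfrak e}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
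\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{Symmetric contact spaces of arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simply-connected contact manifolds that are symmetric
contact spaces of some Lie group, removing the semisimplicity hypothesis
from the classification of Alekseevsky and Gorodski. Exactly one further
construction is needed, based on unitary vector bundles over compact
symmetric spaces. It gives no new contact manifolds in dimensions $3$
and~$5$, and infinitely many in each higher odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

In 2020, Alekseevsky and Gorodski~\cite{AG} classified the symmetric contact
spaces of semisimple Lie groups, starting from the description of homogeneous
contact manifolds by coadjoint orbits in~\cite{A}. The purpose of this paper
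is to treat all Lie groups.

Let $(M=G/H,\D)$ be a contact manifold of dimension $2n+1\geq3$ on which a
connected Lie group $G$ acts transitively and almost effectively by
contactomorphisms. A \emph{symmetry} at a point $p$ is an involutive
contactomorphism which fixes $p$ and whose differential is $-1$ on $\D_p$.
As in~\cite{AG}, $M$ is a \emph{symmetric contact space} of $G$ if there is
a symmetry $s$ at $o=eH$ that normalizes $G$, that is,
$s(gp)=\sigma(g)s(p)$ for an involution $\sigma$ of $G$.
For semisimple $G$, the simply-connected examples are:
\begin{enumerate}
\item[1.] the spaces of \emph{conical type}, which have no invariant contact
form; they are the universal coverings of the projectivized nilpotent orbits
listed in~\cite[Theorems~1.1--1.3]{AG};
\item[2.] contactizations of semisimple symplectic symmetric
spaces~\cite[Theorem~1.4]{AG}; these base spaces were classified by
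Bieliavsky~\cite{Bi2}.
\end{enumerate}
Here a \emph{contactization} of a symplectic manifold $(W,\omega)$ is a
principal bundle $\pi:M\to W$ with group $A=\R$ or $\R/c\mathbb Z$, together
with a connection form $\alpha$ such that $d\alpha=\pi^*\omega$. If $W$ is
simply-connected, it has a simply-connected contactization if and only if the
group of periods of $\omega$ is discrete, and then this contactization is
unique up to isomorphism~\cite{K}.

Earlier results for non-semisimple groups assume more structure.
Bieliavsky, Falbel and Gorodski~\cite{BFG} classified the simply-connected
spaces with an invariant sub-Riemannian metric, for which the isotropy is
compact. Symmetric parabolic contact geometries are studied in~\cite{G}.
The recent paper~\cite{He} works with the compact spaces of~\cite{AG}.
On the symplectic side, Bieliavsky~\cite[Ch.~4]{Bi1} showed that a symplectic
symmetric space has a unique maximal semisimple factor, and found cotangent
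bundles of surfaces among the non-semisimple examples. Both phenomena have
counterparts below.

\subsection{Outline of the method and statement of results}

We write $\Lg=\Lg_++\Lg_-$ for the eigenspace decomposition under $\sigma$,
and similarly for $\sigma$-invariant subspaces. The fixed point set of $s$
is a curve near $o$, so $\Lh_+$ has codimension one in $\Lg_+$. By Lie's
theorem on such subalgebras (see~\cite{Ho}), the quotient of $\Lg_+$ by its
largest ideal contained in $\Lh_+$ is $\R$, the non-abelian algebra
$\fr{aff}(\R)$ of dimension two, or $\fr{sl}_2\R$. We say accordingly that
$M$ is of \emph{translation}, \emph{affine} or \emph{projective type}.

\begin{thm}\label{main1}
A simply-connected symmetric contact space of $G$ is of translation type if
and only if it has a $G$-invariant contact form. If it has none, then it is
of projective type when $G$ is semisimple, and of affine type when $G$ is
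not semisimple.
\end{thm}

The projective type is thus settled by~\cite{AG}. For the other two types
we use \emph{contact induction}, which associates a contact $G$-manifold
$\Ind_Q^GF$ to a closed subgroup $Q$ and a contact $Q$-manifold $F$
(subsection~\ref{induction}). For instance, the trivial action on $F=\R$
induces the space of $1$-jets $J^1(G/Q)$.

\begin{thm}\label{main2}
Let $M=G/H$ be a symmetric contact space of translation or affine type. There
are closed $\sigma$-invariant subgroups $H\subset J\subset Q\subset G$, with
$\Lg_+\subset\Lq$, such that $F=Q/J$ is a symmetric contact space of the same
type (possibly of dimension one) and
\[ M\cong\Ind_Q^GF, \]
equivariantly with respect to $G$ and the symmetry. The Lie algebra that acts
effectively on $F$ has the form $\Ls\oplus(\Lu\ltimes\Ln)$, where:
\begin{itemize}
\item[(i)] $\Ls$ is zero or the transvection algebra of a semisimple
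symplectic symmetric space, and it is zero in the affine case;
\item[(ii)] $\Ln$ is zero or a Heisenberg algebra of dimension $\geq1$, and
$\Lu$ is a reductive Lie algebra of derivations of $\Ln$ commuting
with~$\sigma$.
\end{itemize}
\end{thm}

The groups $G$ themselves are beyond enumeration, since every effective
symmetric pair occurs as a quotient by an abelian ideal (Example~\ref{wild}).
Our main result is that the contact manifolds can nevertheless be listed,
together with their symmetries. Consider the following data:
\begin{itemize}
\item a simply-connected compact Riemannian symmetric space $X=K/L$, possibly
a point, where $K$ is compact and simply-connected, with symmetric
decomposition $\Lk=\Ll+\Lp$ and $\Ll=[\Lp,\Lp]$;
\item a finite-dimensional unitary representation $E$ of $L$, possibly zero,
with its symplectic form $\Omega$;
\item an $L$-invariant element $\chi\in\Ll^*$.
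\end{itemize}
Put $\vartheta=k^{-1}dk$, and define $\mu_E:E\to\Ll^*$ by
$\mu_E(v)(x)=\frac12\Omega(v,xv)$. Writing $\Lk^*=\Ll^*+\Lp^*$, consider the
$1$-form
\begin{equation}\label{beta}
\beta=\langle p+\chi+\mu_E(v),\vartheta\rangle+\tfrac12\Omega(v,dv)
\end{equation}
on $K\times\Lp^*\times E$. Its differential descends to a symplectic form on
\[ P(X,E,\chi)=K\times_L(\Lp^*\times E), \]
which is the direct sum of $T^*X$ and the vector bundle $K\times_LE$. This
form is preserved by the involution $[k,p,v]\mapsto[\sigma(k),-p,-v]$, where
$\sigma$ is the involution of $K$ defining $X$.

\begin{thm}\label{main3}
Up to contactomorphisms that intertwine the symmetries, the simply-connected
symmetric contact spaces of arbitrary Lie groups are precisely the following:
\begin{itemize}
\item[(I)] the semisimple spaces of conical type of~\cite{AG};
\item[(II)] the simply-connected contactizations of the products
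\[ N\times P(X,E,\chi) \]
of positive dimension with discrete period group, where $N$ is a point or a
simply-connected semisimple symplectic symmetric space. The symmetry is the
lift of the product of the involutions of the two factors.
\end{itemize}
The spaces of affine type are, in the same sense, precisely those in~(II) with
$N$ a point and $\chi=0$.
\end{thm}

The period group in (II) is the sum of that of $N$ and
$\{\chi(x):x\in\Ll,\ \exp x=e\}$. The situation is summarized in Table~1.

{\footnotesize
\[\begin{array}{|c|c|c|}
\hline
\mbox{Type}&\mbox{Invariant contact form}&M\\
\hline
\mbox{Translation}&\mbox{Yes}&\mbox{Contactization of }N\times P(X,E,\chi)\\
\mbox{Affine}&\mbox{No}&P(X,E,0)\times\R\\
\mbox{Projective}&\mbox{No}&\mbox{Semisimple of conical type}\\
\hline
\end{array}\]
\begin{center}
\textsc{Table 1: Simply-connected symmetric contact spaces}
\end{center}
}

Different data can give contactomorphic manifolds, and we do not determine all
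such coincidences. One might expect, however, that the description
in~\cite{AG} remains valid if one simply allows non-semisimple symplectic
symmetric spaces in class~2. The last theorem shows that this fails from
dimension $7$ on, even at the level of contact manifolds.

\begin{thm}\label{main4}
\begin{itemize}
\item[(i)] If $M$ is a compact symmetric contact space of $G$, then $\Lg$ is
reductive with center of dimension at most one, and the semisimple part of
$G$ is transitive.
\item[(ii)] Every simply-connected symmetric contact space of dimension $3$
or $5$ is contactomorphic to a semisimple one.
\item[(iii)] In each odd dimension $\geq7$ there are infinitely many pairwise
non-contactomorphic simply-connected symmetric contact spaces that are
contactomorphic neither to a semisimple one nor to a contactization of any
symplectic symmetric space.
\end{itemize}
\end{thm}

The tools have classical sources. Section~\ref{sec:ind} is a contact version
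of the analysis of coadjoint orbits by abelian ideals due to Kirillov,
Puk\'anszky and Duflo, in the geometric form given to it
in~\cite{KKS,DET,Zi}. For related contact constructions see~\cite{Le,RZ}.
We give proofs because our groups need not preserve a contact form. The space
$P(X,E,\chi)$ is an instance of symplectic induction, or of the minimal
coupling of Sternberg and Weinstein. To pass from Theorem~\ref{main2} to
Theorem~\ref{main3} we use a fibration in the manner of Mostow~\cite{M2},
and then show that the bundle with fiber $N$ which appears is trivial.

\section{The three types of symmetric contact spaces}

\subsection{Infinitesimal description}

For a homogeneous contact manifold $G/H$, let $\Ld=\ker\theta$,
$\theta\in\Lg^*$, be the preimage of $\D_o$ in $\Lg$. The contact condition
says that $\theta([x,y])$ induces a symplectic form on $\Ld/\Lh$, so
\begin{equation}\label{h}
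\Lh=\{x\in\Ld:[x,\Ld]\subset\Ld\}.
\end{equation}
An ideal of $\Lg$ contained in $\Ld$ is therefore contained in $\Lh$. Hence,
for an almost effective action,
\begin{equation}\label{eff}
\mbox{$\Ld$ contains no nonzero ideal of $\Lg$.}
\end{equation}
A symmetry acts as $+1$ on $\Lg/\Ld$, because the bracket
$\Lambda^2(\Ld/\Lh)\to\Lg/\Ld$ is onto. In intermediate steps we allow
$\dim M=1$; then $\D=0$, and the symmetry is by definition the identity.
In all cases
\begin{equation}\label{pm}
\theta\circ\sigma=\theta,\qquad\Lg_-\subset\Ld,\qquad\Lg_+\cap\Ld=\Lh_+.
\end{equation}

\subsection{Semisimple Lie algebras with an involution}

If $\Lg$ is semisimple, then $\Lg_+$ is reductive in $\Lg$, that is, its
adjoint action on $\Lg$ is completely reducible~\cite[\S1.13]{D}. We record
two standard consequences. Orthogonal complements are taken in $\Lg_-$, with
respect to the Killing form $B$.

\begin{lem}\label{modules}
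Let $\Lg$ be a semisimple Lie algebra with an involution.
\begin{itemize}
\item[(a)] $\Lg_+$ centralizes no nonzero element of $\Lg_-$.
\item[(b)] Let $\Lm\subset\Lg_-$ be a $\Lg_+$-submodule, let
$\Lm_0=\Lm\cap\Lm^\perp$, and let $\Lm_1$ be a submodule complementary to
$\Lm_0$ in $\Lm$. Then $[\Lm_0,\Lm]=0$, and $\Lm_1+[\Lm_1,\Lm_1]$ is an
ideal of $\Lg$.
\end{itemize}
\end{lem}

\Pf If $x\in\Lg_-$ and $[\Lg_+,x]=0$, then $B([x,\Lg_-],\Lg_+)=0$, so $x$ is
central. This proves (a). For any submodule $\Lm$ we have
$B([\Lm,\Lm^\perp],\Lg_+)=0$, so $[\Lm,\Lm^\perp]=0$. In particular
$[\Lm_0,\Lm]=0$. Moreover $\Lg_-=\Lm_1\oplus\Lm_1^\perp$, and
$\Lm_1+[\Lm_1,\Lm_1]$ is normalized by $\Lg_++\Lm_1$ and centralized by
$\Lm_1^\perp$. \EPf

\textit{Proof of Theorem~\ref{main1}.}
Since $H$ is connected, there is an invariant contact form if and only if
$\theta([\Lh,\Lg])=0$. By (\ref{h}) and (\ref{pm}), this is equivalent to
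$\theta([\Lh_+,\Lg_+])=0$, which says that $\Lh_+$ is an ideal of $\Lg_+$.
This is the translation type. Note that it is also characterized by
$\theta([\Lg_+,\Lg_+])=0$.

The rest of the argument concerns only Lie algebras. If $\Lg$ is semisimple,
then $\Lg_+$ is reductive and has no quotient $\fr{aff}(\R)$. Conversely,
suppose that $M$ is of projective type, and let $\fr r=\fr r_++\fr r_-$ be the
radical of $\Lg$. The solvable ideal $\fr r_+$ of $\Lg_+$ has zero image in
$\fr{sl}_2\R$, so $\fr r_+\subset\Lh_+$. Then $\fr r\subset\Ld$ by~(\ref{pm}),
and $\fr r=0$ by~(\ref{eff}). \EPf

\section{Homogeneous contact manifolds as induced spaces}\label{sec:ind}

In this section $M=G/H$ is a connected homogeneous contact manifold. The group
$G$ may be disconnected, and its action may have a kernel.

\subsection{Contact induction}\label{induction}

Let $Y\to Z$ be a fiber bundle whose fiber is a contact manifold $F$ and whose
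structure group acts by contactomorphisms. Denote by $\mathcal C(Y/Z)$ the
manifold of hyperplanes $\Pi\subset T_yY$, $y\in Y$, whose intersection with
the tangent space of the fiber is the contact hyperplane of the fiber. It has
a tautological distribution, whose value at $\Pi$ is the preimage of $\Pi$
under the projection to $Y$. In a local trivialization, with coordinates $x_i$
on $Z$ and a local contact form $\alpha$ on $F$, the hyperplanes $\Pi$ are the
kernels of the covectors $\alpha+\sum p_idx_i$. The same expression defines
the tautological distribution, which is therefore a contact structure.

For a closed subgroup $Q\subset G$ acting on $F$ by contactomorphisms, we put
\[ \Ind_Q^GF=\mathcal C(Y/Z),\qquad\mbox{where}\quad
Y=G\times_QF,\quad Z=G/Q. \]
If $\theta|_\Lq\neq0$, we write
\[ \A_\Lg(\Lq)=\{[\nu]\in P\Lg^*:\nu|_\Lq\in\R^\times\theta|_\Lq\}, \]
and identify this set with the affine space $\theta+\ann(\Lq)$.

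\begin{defn}
A \emph{Puk\'anszky pair} for $G/H$ is a pair $(Q,J)$ of closed subgroups
$H\subset J\subset Q\subset G$ such that:
\begin{itemize}
\item[(a)] $F=Q/J$ is connected, and $\theta|_\Lq$ is nonzero and defines a
$Q$-invariant contact structure on $F$;
\item[(b)] the map $J/H\to\A_\Lg(\Lq)$, $jH\mapsto j[\theta]$, is bijective.
\end{itemize}
\end{defn}

\begin{lem}\label{pair}
If $(Q,J)$ is a Puk\'anszky pair for $M=G/H$, then $M$ is $G$-equivariantly
contactomorphic to $\Ind_Q^G(Q/J)$. Moreover, every Puk\'anszky pair
$(Q',J')$ for $Q/J$ is also one for $G/H$.
\end{lem}

\Pf Here $Y=G/J$, and the fiber of $\mathcal C(Y/Z)\to Y$ over $eJ$ is
$\A_\Lg(\Lq)$. By (b), $G$ is transitive on $\mathcal C(Y/Z)$ and the
stabilizer of $[\theta]$ is $H$. The tautological hyperplane at this point is
$\Ld/\Lh$, which proves the first assertion.

Restriction to $\Lq$ is a $J'$-equivariant map
$\A_\Lg(\Lq')\to\A_\Lq(\Lq')=J'/J$, whose fiber over the basepoint is
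$\A_\Lg(\Lq)=J/H$. Hence $\A_\Lg(\Lq')=J'/H$. \EPf

\subsection{Reduction by abelian ideals}

We call $M$ \emph{reduced} if the Lie algebra that acts effectively on $M$ has
no characteristic abelian ideal of dimension greater than one. Here
characteristic means invariant under all automorphisms.

\begin{prop}\label{reduction}
There is a Puk\'anszky pair $(Q,J)$ for $M$ such that $Q/J$ is reduced.
\end{prop}

\Pf If $M$ is reduced, take $(G,H)$. Otherwise, by Lemma~\ref{pair} and
induction, it suffices to find a Puk\'anszky pair with $\dim Q<\dim G$. The
preimage of a pair for the effective quotient of $G$ is a pair for $G$, so we
may assume that the action is effective.

Let $\La$ be a characteristic abelian ideal with $\dim\La\geq2$.
By~(\ref{eff}), $\La_0=\La\cap\Ld$ is a hyperplane in $\La$ which is not an
ideal of $\Lg$. Its normalizer in $G$ contains $H$ and has Lie algebra
\[ \Lq=\{x\in\Lg:\theta([x,\La_0])=0\},\qquad\La\subset\Lq\neq\Lg. \]
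Let $Q$ be the open subgroup of this normalizer generated by $H$ and the
identity component. Put $J=\exp(\La_0)H$, a subgroup of $Q$.

The map $\La_0\to\Lg^*$, $a\mapsto\ad_a^*\theta$, has image $\ann(\Lq)$. Its
kernel is $\La_0\cap\Lh$, by~(\ref{h}) and because $\Lg=\Ld+\La$. Since
$\ad_a^2=0$ and $[a,\Lg]\subset\Lq$, we have
\[ \Ad^*_{\exp a}\nu=\nu+\ad_a^*\theta
\qquad(a\in\La_0,\ \nu\in\theta+\ann(\Lq)). \]
Thus, if $\fr b$ is a complement to $\La_0\cap\Lh$ in $\La_0$, the vector
group $\fr b$ acts simply transitively on $\A_\Lg(\Lq)$, and
$J=\exp(\fr b)H$. This gives (b).

To see that $J$ is closed, let $Q_1\supset J$ be the stabilizer in $Q$ of the
line $\R\theta|_\Lq$. For $g\in Q_1$ there is a unique $b(g)\in\fr b$,
depending continuously on $g$, with $g[\theta]=\exp(b(g))[\theta]$. Then $J$
is defined in $Q_1$ by the closed condition $\exp(-b(g))g\in H$. By (b), its
Lie algebra is $\fr j=\Lh+\La_0$.

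Finally, $(\Lq\cap\Ld)/\Lh$ is the symplectic orthogonal of $\fr j/\Lh$ in
$\Ld/\Lh$. So $\theta([x,y])$ is nondegenerate on $(\Lq\cap\Ld)/\fr j$. As
$J\subset Q_1$ and $Q=Q^0H$, condition (a) holds. \EPf

\section{Reduced symmetric contact spaces}

\begin{prop}\label{reduced}
Let $G/H$ be a reduced symmetric contact space of translation or affine type,
with almost effective action. There is a $\sigma$-invariant decomposition
$\Lg=\Ls\oplus(\Lu\ltimes\Ln)$ such that:
\begin{itemize}
\item[(a)] $\Ls$ is semisimple or zero, $\Ls_+=[\Ls_-,\Ls_-]$, and $\Ls_+$ is
the stabilizer of $\theta|_\Ls$ in $\Ls$;
\item[(b)] either $\Ln=0$, or $\Ln=\Le+\R z$ is a Heisenberg algebra with
center $\R z=\Ln_+$, where $\Le=\Ln_-$ and $\theta(z)=1$;
\item[(c)] $\Lu\subset\Lh_+$ is reductive and acts faithfully on $\Ln$;
\item[(d)] the type is affine if and only if $\Ln\neq0$ and $[\Lu,z]\neq0$,
and then $\Ls=0$.
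\end{itemize}
\end{prop}

\Pf Let $\Ln$ be the largest nilpotent ideal of $\Lg$. If $\Ln=0$, put
$\Ls=\Lg$ and $\Lu=0$. Then $\Lg$ is semisimple, so the type is not affine.

Suppose $\Ln\neq0$. We begin with a familiar argument (cf.~\cite[\S4.6]{D}).
The center of $\Ln$ is a line $\R z$. By (\ref{eff}) we can arrange that
$\theta(z)=1$, and then $\sigma z=z$. If $\Ln$ had nilpotency class at least
$3$, the penultimate nonzero term of its lower central series would be abelian
of dimension at least $2$. Hence $\Ln$ is a Heisenberg algebra, and
$\theta([x,y])$ is nondegenerate on $\Le=\Ln\cap\Ld$. It follows that
$\Le\cap\Lh=0$, so $\Le=\Ln_-$ by~(\ref{pm}).

The centralizer $\fr z$ of $\Ln$ is an ideal of $\Lg$. Its radical $\fr r$ is
a solvable ideal of $\Lg$, so $[\fr r,\fr r]\subset\Ln$ and
$[\fr r,[\fr r,\fr r]]=0$. Therefore $\fr r\subset\Ln\cap\fr z=\R z$. Thus
$\fr z=\Ls\oplus\R z$, where $\Ls=[\fr z,\fr z]$ is a semisimple ideal of
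$\Lg$. We get $\Lg=\Ls\oplus\Lg'$, where $\Lg'\supset\Ln$ is the centralizer
of $\Ls$.

By nondegeneracy, $\Lg_-=\Le\oplus\Lm$ with
$\Lm=\{x\in\Lg_-:\theta([x,\Le])=0\}$. Now
\[ [\Lg_-,\Le]\subset\Ln_+=\R z\qquad\mbox{and}\qquad
[\Lg_-,z]\subset\Lg_-\cap\R z=0, \]
so $\Lm\subset\fr z_-=\Ls_-$. Hence $\Lg'_-=\Le$, and $\Lg'=\Lu\ltimes\Ln$
with $\Lu=\Lg'\cap\Lh_+$. The algebra $\Lu$ is reductive because $\Lg/\Ln$ is,
and $\Lu\cap\fr z=0$. This proves (b) and (c).

Write $[x,z]=\lambda(x)z$. For $x,y\in\Lg_+$, the elements $x-\theta(x)z$ and
$y-\theta(y)z$ lie in $\Lh_+$. Applying $\theta$ to their bracket gives
\[ \theta([x,y])=\lambda(x)\theta(y)-\lambda(y)\theta(x). \]
So the type is affine exactly when $\lambda\neq0$. In that case take
$x\in\Lu$ with $\lambda(x)=1$. The formula gives $\theta(\Ls_+)=0$, so
$\Ls\subset\Ld$ and $\Ls=0$. This proves (d).

It remains to prove (a) for the translation type, where
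$\theta([\Ls_+,\Ls_+])=0$. The ideal of $\Ls$ complementary to
$\Ls_-+[\Ls_-,\Ls_-]$ is perfect and lies in $\Ls_+$. So it lies in $\Ld$ and
is zero. Write $\theta|_\Ls=B(\xi,\cdot)$. Then $\xi$ belongs to the center of
$\Ls_+$, so $\ad_\xi$ is semisimple, and its kernel $\Lm'$ in $\Ls_-$ is a
$B$-nondegenerate submodule. By Lemma~\ref{modules}, $\Lm'+[\Lm',\Lm']$ is an
ideal. It lies in $\Ld$, so $\Lm'=0$. \EPf

\textit{Proof of Theorem~\ref{main2}.}
The group $\hat G=G\rtimes\{1,\sigma\}$ acts on $M$, with $\sigma$ acting as
$s$. Apply Proposition~\ref{reduction} to this action. Both subgroups
$\hat Q$, $\hat J$ so obtained contain $\sigma$; let $Q$, $J$ be their
intersections with $G$. Lemma~\ref{pair} gives the required contactomorphism,
with $F=Q/J=\hat Q/\hat J$.

Since $\Lq\not\subset\Ld$, both $\Lg/\Lq$ and $(\Lq\cap\Ld)/\fr j$ are
subquotients of $\Ld/\Lh$. Therefore $\Lg_+\subset\Lq$, and $\sigma$ induces a
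symmetry of $F$. Also $(\Lq_+,\fr j_+)=(\Lg_+,\Lh_+)$, so $F$ and $M$ have the
same type. Proposition~\ref{reduced}, applied to the effective quotient of
$Q^0$, completes the proof. \EPf

\section{Symmetric contact spaces associated with compact symmetric spaces}

Let $X=K/L$, $E$ and $\chi$ be as in the introduction, and let
$P=P(X,E,\chi)$. The form~(\ref{beta}) is invariant under the action
$l(k,p,v)=(kl^{-1},lp,lv)$ of $L$, and it takes the constant value $-\chi(x)$
on the generator corresponding to $x\in\Ll$. So $d\beta$ descends to $P$.

A section of $K\to X$ over a coordinate domain $O$ turns $\beta$ into
\[ \sum_i(p_i+f_i(x,v))\,dx_i+\tfrac12\Omega(v,dv) \]
for some functions $f_i$. After a shift of the $p_i$, the part of $P$ over $O$
becomes the symplectic product $T^*O\times E$. In particular, $P$ is
symplectic.

\begin{prop}\label{existence}
Every manifold in Theorem~\ref{main3}(II) is a symmetric contact space of
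translation type, for a group whose radical is nilpotent of class at most two.
If $N$ is a point and $\chi=0$, it is also one of affine type, with the same
symmetry.
\end{prop}

\Pf The compact group $\hat K=K\rtimes\{1,\sigma\}$ acts on $X$, on
$K\times_LE$ and on $P$. By the Peter--Weyl theorem, there is a
finite-dimensional $\hat K$-invariant space $U_1$ of sections of $K\times_LE$
whose values span each fiber. For the same reason there is a
finite-dimensional $\hat K$-invariant space $U_2\subset C^\infty(X)$ whose
differentials span each cotangent space. We enlarge $U_2$ so that it contains
the constants and the functions $\Omega(u,u')$ for $u,u'\in U_1$. We regard
$u\in U_1$ as the function $\Omega(u(x),v)$ on $P$.

In the charts $T^*O\times E$, the functions in $U_1+U_2$ do not depend on the
$p_i$. Hence
\[ \{U_1,U_1\}\subset U_2,\qquad\{U_1+U_2,U_2\}=0. \]
Along their Hamiltonian flows $x$ is constant, $\dot v$ is constant and
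$\dot p$ is affine in $v$, so these flows are complete. The Hamiltonian fields
span the tangent spaces to the fibers of $P\to X$.

Let $\Ls$ be the transvection algebra of $N$. Realize $\Ls$ and $\Lk$ as
functions by means of their equivariant moment maps. Then
\[ \Lg=\Ls\oplus(\Lk\ltimes(U_1+U_2)) \]
is a finite-dimensional Lie subalgebra of $C^\infty(N\times P)$, invariant
under the product involution. Let $(M,\alpha)$ be the simply-connected
contactization. For $f\in\Lg$, let $\xi_f$ be the vector field on $M$ that
preserves $\alpha$ and satisfies $\alpha(\xi_f)=f$. It is invariant under the
structure group and projects to the Hamiltonian field of $f$, so it is complete
whenever the latter is. By Palais' theorem~\cite{P}, a finite-dimensional Lie
algebra generated by complete vector fields integrates to a Lie group action.
The fields $\xi_f$ include the Reeb field and span each tangent space, so this
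action is transitive.

As $N\times P$ is simply-connected, the product involution has a unique lift
$s$ which preserves $\alpha$ and fixes a given point $o$ over the basepoint.
By uniqueness $s^2=1$. Clearly $s$ is a symmetry at $o$ that normalizes $\Lg$.

If $N$ is a point and $\chi=0$, then $\beta$ itself descends to $P$, and
$M=P\times\R$ with $\alpha=dt+\beta$. The dilations
\[ ([k,p,v],t)\mapsto([k,c^2p,cv],c^2t),\qquad c>0, \]
multiply $\alpha$ by $c^2$, commute with $s$ and normalize $\Lg$. Adjoining
them gives a non-semisimple group with no invariant contact form, so the type
is affine by Theorem~\ref{main1}. \EPf

\section{Classification of the spaces of translation and affine type}

\subsection{Subalgebras that contain a symmetric subalgebra}

Any subalgebra containing $\Lg_+$ is $\sigma$-invariant. The first lemma is
the reason why $N$ is a direct factor in Theorem~\ref{main3}.

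\begin{lem}\label{extension}
Let $\Lg$ be a Lie algebra with an involution, and let $\Lq\supset\Lg_+$ be a
subalgebra. Let $\Ls$ be a semisimple Lie algebra with an involution, generated
by $\Ls_-$. Every equivariant epimorphism $\phi:\Lq\to\Ls$ extends to an
equivariant homomorphism $\Lg\to\Ls$.
\end{lem}

\Pf The intersection of $\Lq$ with the radical of $\Lg$ is a solvable ideal of
$\Lq$, so it lies in $\ker\phi$. Dividing by the radical, we may assume that
$\Lg$ is semisimple. Write $\Lq_-=\Lm_0\oplus\Lm_1$ as in
Lemma~\ref{modules}. Then $\Lm_0$ is an abelian ideal of $\Lq$, so
$\phi(\Lm_0)=0$ and $\phi(\Lm_1)=\Ls_-$. The ideal
$\fr i=\Lm_1+[\Lm_1,\Lm_1]$ of $\Lg$ lies in $\Lq$ and is mapped onto $\Ls$.
If $\fr i'$ is the complementary ideal, then
$\Lq=\fr i\oplus(\Lq\cap\fr i')$. The image of the second summand is central
in $\Ls$, hence zero. So we can extend $\phi$ by zero on $\fr i'$. \EPf

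The next lemma is a case of Mostow's fibration~\cite{M2}. We prove it because
we need smoothness and equivariance with respect to $\sigma$.

\begin{lem}\label{fibration}
Let $G$ be a simply-connected Lie group with an involution $\sigma$, and let
$Q$ be a closed connected subgroup with $\Lq\supset\Lg_+$. There exist a
compact simply-connected $\sigma$-invariant subgroup $K$, a representation $V$
of $L=K\cap Q$, and a $K$-equivariant diffeomorphism
\[ G/Q\cong K\times_LV \]
which takes $eQ$ to $[e,0]$ and $\sigma$ to $[k,v]\mapsto[\sigma(k),-v]$.
Moreover $L$ is connected, and $\Ll=\Lk_+=[\Lk_-,\Lk_-]$.
\end{lem}

\Pf Choose a $\sigma$-invariant Levi decomposition $G=G_0\ltimes R$~\cite{T}
and a $\sigma$-invariant Cartan decomposition $\Lg_0=\fr c+\fr f$~\cite{B}.
The connected subgroup with Lie algebra $\fr c$ is $C=K\times\R^a$, with $K$
compact and simply-connected. Put $\hat K=K\rtimes\{1,\sigma\}$.

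Call a $\hat K$-manifold \emph{linear} if it is a homogeneous vector bundle
over the orbit of its basepoint. The total space of a $\hat K$-equivariant
affine bundle over a linear manifold is again linear. Indeed, averaging gives
an invariant section, and parallel transport along rays, for an invariant
connection, identifies the resulting vector bundle with the pull-back of its
restriction to the orbit. In our applications $\sigma$ fixes the basepoint with
differential $-1$, so the section passes through the basepoint. We now show
that $G/Q$ is linear.

Suppose first that $G=G_0$, and let $\Lq$ be any subalgebra containing $\Lg_+$.
Complete reducibility and Lemma~\ref{modules}(a) give $\Lq_-=[\Lg_+,\Lq_-]$.
So $\Lq$ is the sum of its intersections with the minimal $\sigma$-invariant
ideals of $\Lg$. For each such ideal, which we denote again by $\Lg$, there are
three cases.
\begin{itemize}
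\item $\Lq=\Lg$. Then $G/Q$ is a point.
\item $\Lq=\Lg_+$. The map $(c,x,y)\mapsto c\exp x\exp y$ is a diffeomorphism
$C\times\fr f_-\times\fr f_+\to G$~\cite{M1,B}, so
$G/Q=C\times_{C\cap Q}\fr f_-$.
\item $0\neq\Lq_-\neq\Lg_-$. By Lemma~\ref{modules}(b), every proper submodule
of $\Lg_-$ is abelian. If $\Lm$ is a submodule complementary to $\Lq_-$, then
$\Lg=\Lm+\Lg_++\Lq_-$ is a gradation of depth one. So $\Lq$ is parabolic,
$Q=G_+^0\ltimes\exp\Lq_-$, and $C$ is transitive on $G/Q$ by the Iwasawa
decomposition.
\end{itemize}
Here $G_+^0$ and $Q$ denote the connected subgroups with Lie algebras $\Lg_+$
and $\Lq$. In each case $Q$ is closed, $Q/G_+^0$ is simply-connected, and $G/Q$
is an equivariant vector bundle over $C/(C\cap Q)$. These properties pass to
the product. As $G/Q$ is simply-connected, $C\cap Q$ is connected. Its Lie
algebra contains $\Lk_+$, so by Lemma~\ref{modules}(a) for $\Lk$ it is the sum
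of its intersections with $\Lk$ and $\R^a$. Thus
$C/(C\cap Q)=K/(K\cap Q)\times\R^b$, and $G/Q$ is linear.

In general, let $Q'$ be the image of $Q$ in $G_0=G/R$. By the above, $Q'$ is
closed and $G/QR=G_0/Q'$ is linear. Since $Q$ contains $(G_0)_+^0$ and
$Q'/(G_0)_+^0$ is simply-connected, the map $\pi_1(Q)\to\pi_1(Q')$ is onto.
Hence $R'=Q\cap R$ is connected. Let
$R=R_0\supset R_1\supset\dots\supset R_m=\{e\}$ be the derived series.
Connected subgroups of a simply-connected solvable group are closed and
simply-connected~\cite{C}, and this applies to each $R'R_i$. Then $QR_i$ is
closed as well, because $Q\to Q'$ has local sections and $QR_i\cap R=R'R_i$.
The fibers of
\[ G/QR_{i+1}\to G/QR_i \]
are the orbits of the abelian normal subgroup $R_i/R_{i+1}$ of $G/R_{i+1}$.
They are diffeomorphic to $R'R_i/R'R_{i+1}$, hence simply-connected. So each
of these maps is an equivariant affine bundle, and $G/Q$ is linear.

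We thus have $G/Q=K\times_LV$, where $L=K\cap Q$ is connected, and $\sigma=-1$
on $V\subset\Lg/\Lq$. Since $\Lk_+\subset\Ll$, the Killing orthogonal $\Lp$ of
$\Ll$ in $\Lk$ lies in $\Lk_-$. By Lemma~\ref{modules}(b), $\Lp+[\Lp,\Lp]$ is
an ideal. The corresponding factor of $K$ is transitive on $K/L$, with
connected stabilizer whose Lie algebra is $[\Lp,\Lp]$. Replacing $K$ by this
factor gives the last assertion. \EPf

\subsection{The contactomorphism with the model}

Our convention for moment maps is $d(\mu(x))=-\iota_x\omega$. We use the
following form of the Boothby--Wang theorem~\cite{BW,A}. If a connected Lie
group acts transitively on $F$ preserving a contact form $\alpha$, then
$(F,\alpha)$ is a contactization of a symplectic manifold, and the map
$\mu(f)(x)=\alpha_f(x_F)$ induces a symplectic covering of a coadjoint orbit by
this manifold.

\medskip

\textit{Proof of Theorem~\ref{main3}.}
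All the listed spaces occur, by~\cite{AG} and Proposition~\ref{existence}.
A space of projective type belongs to (I), by Theorem~\ref{main1}. Let $M=G/H$
be simply-connected of translation or affine type, and take $G$
simply-connected. Write $M=\Ind_Q^GF$ as in Theorem~\ref{main2}. Since $H$,
$J/H$ and $Q/J$ are connected, so are $J$ and $Q$. Choose $K$, $L$, $V$ as in
Lemma~\ref{fibration}, and put $X=K/L$, $\Lp=\Lk_-$ and
$\hat L=L\rtimes\{1,\sigma\}$.

\emph{Step 1: the fiber.} We use the notation of Proposition~\ref{reduced} for
$F$. In the translation case, $\theta$ defines a $Q$-invariant contact form
$\alpha$ on $F$, as $J$ is connected. In the affine case, $z_F$ is everywhere
transverse to the contact distribution because $\R z$ is an ideal, and we
define $\alpha$ by $\alpha(z_F)=1$. In both cases $Q$ multiplies $\alpha$ by
positive constants, and $\alpha$ is preserved by $\hat L$ and by the ideal
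$\Ls\oplus\Ln$. This ideal acts transitively, since $\Lu$ lies in the isotropy
algebra.

The coadjoint orbit of $\Ls\oplus\Ln$ through $\theta$ is
$\mathcal O\times E_0$. Here $\mathcal O$ is the orbit of $\theta|_\Ls$, and
\[ E_0=\{\nu\in\Ln^*:\nu(z)=1\} \]
is an affine space with a constant symplectic form (a point if $\Ln=0$). So
$F$ is a contactization of $N\times E_0$, with some structure group $A$, where
$N$ is a connected covering of $\mathcal O$.

The group $L$ acts on $N$ through the projection $\phi:\Lq\to\Ls$, and
$\hat L$ acts on $E_0$ by affine symplectic maps. Being compact, $\hat L$ has a
fixed point in $E_0$. This must be $\theta|_\Ln$, the only fixed point of
$\sigma$. With this origin, $E_0$ is a symplectic representation of $\hat L$
on which $\sigma=-1$.

\emph{Step 2: passage from $G$ to $K$.} Choose a $\hat K$-invariant connection
on $G\to G/Q$. Lifting the rays $t\mapsto[e,tv]$ horizontally from $e$ gives a
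smooth map $\gamma:V\to G$ with $\gamma(v)Q=[e,v]$ and
$\gamma(lv)=l\gamma(v)l^{-1}$ for $l\in\hat L$. Then
\[ K\times_L(V\times F)\to G\times_QF,\qquad[k,v,f]\mapsto[k\gamma(v),f], \]
is a $\hat K$-equivariant isomorphism of bundles over $G/Q$, which is a
contactomorphism on each fiber.

A point of $M$ is the kernel of a unique covector that restricts to $\alpha$
on the fiber. Pulled back to $K\times V\times F$, these covectors are the
expressions
\[ \langle\nu,\vartheta\rangle+\langle w,dv\rangle+\alpha
\qquad(\nu\in\Lk^*,\ w\in V^*) \]
that vanish on the $L$-orbits. Put $F'=V\times V^*\times F$ and
$\alpha'=\langle w,dv\rangle+\alpha$, and define $\mu':F'\to\Ll^*$ by
$\mu'(x)=\alpha'(x_{F'})$. The vanishing condition reads $\nu|_\Ll=\mu'$.
Therefore
\begin{equation}\label{normal}
M=K\times_L(\Lp^*\times F'),\qquad\mbox{with contact form}\quad
\langle p+\mu',\vartheta\rangle+\alpha'.
\end{equation}

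Now $F'$ is a contactization of $N\times E$, where $E=E_0\oplus V\oplus V^*$.
This is a symplectic representation of the compact group $L$, so it is unitary
for a suitable complex structure. The group $A$ commutes with $L$ and preserves
$\mu'$. Hence (\ref{normal}) exhibits $M$ as a contactization of
\[ W=K\times_L(\Lp^*\times N\times E). \]

\emph{Step 3: splitting off $N$.} By Lemma~\ref{extension}, $\phi$ extends
equivariantly to $\Lg$. As $G$ is simply-connected, the action of $L$ on $N$
extends to an action of $K$ compatible with $\sigma$. It has the equivariant
moment map $m:N\to\mathcal O\subset\Ls^*\to\Lk^*$. The map $\mu'$ descends to
an equivariant moment map for $L$ on $N\times E$, so
\[ \mu'=m|_\Ll+\mu_E+\chi \]
for a constant $L$-invariant $\chi\in\Ll^*$. The symplectic form of $W$ thus
pulls back to
\begin{equation}\label{W}
d\langle p+m|_\Ll+\mu_E+\chi,\vartheta\rangle+\omega_N+\Omega.
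\end{equation}
For the action map $a:K\times N\to N$, the moment map condition and the
equivariance of $m$ give $a^*\omega_N=\omega_N+d\langle m,\vartheta\rangle$.
Comparing (\ref{W}) with (\ref{beta}), we see that the diffeomorphism
\[ W\to N\times P(X,E,\chi),\qquad
[k,p,y,v]\mapsto(ky,\,[k,\,p-m(y)|_\Lp,\,v]), \]
is symplectic. It also intertwines the involutions.

Since $M$ is simply-connected, so is $N$, and the period group is discrete. By
Proposition~\ref{reduced}(a), $N$ is a point or a semisimple symplectic
symmetric space. The symmetry $s$ preserves the form in~(\ref{normal}), fixes
$o$ and covers the product involution, so it is the lift described in (II).

Finally, in the affine case $\Ls=0$, so $N$ is a point. Some elements of $Q$
rescale $\alpha$ nontrivially, so the Reeb flow of $F$ cannot be periodic, and
$A=\R$. The compact group $L$ acts by translations on the fiber of $F'$ over
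$0\in E$, hence trivially. So $\mu'$ vanishes there, and $\chi=0$. \EPf

\section{Comparison with the semisimple case}

\textit{Proof of Theorem~\ref{main4}.}
(i) We may assume that $\Lg$ is not semisimple, so Theorem~\ref{main2} applies.
The closed submanifold $J/H$ of $M$ is diffeomorphic to an affine space of
dimension $\dim G/Q$. By compactness $Q=G$ and $J=H$, so $M$ is reduced, with
$\Ln\neq0$. The group $G$ multiplies the contact form defined by
$\alpha(z_M)=1$ by positive constants. Since the volume is finite, it preserves
$\alpha$, so $z$ is central. The moment map $M\to\Ln^*$ has image $E_0$, so
$\Le=0$. Proposition~\ref{reduced}(c) gives $\Lu=0$, and $\Lg=\Ls\oplus\R z$.
The tangent spaces to the orbits of the ideal $\Ls\supset\Lg_-$ contain $\D$.
These orbits are therefore open, and there is only one.

(ii) We need only consider (II) in Theorem~\ref{main3}. If $X$ is a point, then
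$P=E$ is symplectomorphic to a product of hyperbolic planes. So $M$ is the
contactization of a semisimple symplectic symmetric space, and the semisimple
group is transitive as in~(i).

Otherwise $X=S^2$, $E=0$ and $N$ is a point. Take $G=SL_2\C$, with $\Lg_+$ the
diagonal subalgebra. Let $\theta$ be a nonzero real linear form on $\Lg$ which
vanishes on $\Lg_-$ and restricts to $\chi$ on $\fr u_1\subset\Lg_+$. The
subgroup $H=\exp(\Lg_+\cap\ker\theta)$ of $\C^\times$ is closed, and $G/H$ is a
simply-connected symmetric contact space. Let $Q$ be the upper triangular
subgroup, and let $J$ be the product of $H$ and the unipotent radical of $Q$.
This radical acts simply transitively on $\theta+\ann(\Lq)$, so $(Q,J)$ is a
Puk\'anszky pair. As $G/Q=SU_2/U_1$, formula~(\ref{normal}) shows that $G/H$ is
a contactization of $P(S^2,0,\chi)$.

(iii) Let $n\geq3$ and $X=SU_2/U_1$. For an integer $k\geq0$, let
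$E_k=\C^{n-2}$ be the representation of $U_1$ with weights $k,0,\dots,0$. Then
\[ M_k=P(X,E_k,0)\times\R \]
is a symmetric contact space of dimension $2n+1$ which retracts onto $S^2$. The
weights of $U_1$ on $\D_o=\Lp+\Lp^*+E_k$ are $2,-2,k,0,\dots,0$. So
$c_1(\D)=\pm k$ in $H^2(M_k,\mathbb Z)=\mathbb Z$, and the $M_k$ are pairwise
non-contactomorphic.

We claim that $k<n\dim G$ for every connected Lie group $G$ acting transitively
on $M_k$ by contactomorphisms. Take $G$ simply-connected, and let
$L'\subset K'$ be maximal compact subgroups of the stabilizer and of $G$. The
inclusion of the closed manifold $K'/L'$ in $M_k$ is a homotopy equivalence. So
$K'/L'=S^2$, and some factor $SU_2$ of $K'$ is transitive on it. Then $\pm k$
is the sum of the $n$ weights of a maximal torus of this factor on a contact
hyperplane. Each of them is a weight of the $SU_2$-module $\Lg^{\C}$, so it has
absolute value less than $\dim G$. This proves the claim.

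On the other hand, the transvection algebra of a symplectic symmetric space of
dimension $2n$ has dimension at most $2n+n(2n+1)$. Lifting it as in the proof
of Proposition~\ref{existence}, we see that a simply-connected contactization
is homogeneous under a group with at most one more dimension. The list of
conical spaces in~\cite{AG} is finite in each dimension. By the claim, only
finitely many $M_k$ are contactomorphic to spaces of these two kinds, which
include all the semisimple ones. \EPf

The following example explains why Theorem~\ref{main3} lists manifolds with
their symmetries, and not groups.

\begin{ex}\label{wild}
Let $Z=G_1/(G_1)_+^0$ be any simply-connected affine symmetric space, with
$G_1$ simply-connected and almost effective. By Ado's theorem,
$G_1\rtimes\{1,\sigma\}$ has a finite-dimensional representation $\rho$ with
injective differential. The map $g\mapsto\rho(g\sigma g^{-1})$ induces an
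immersion of $Z$, since it is equivariant and its differential at the
basepoint is $x\mapsto2\,d\rho(x)\rho(\sigma)$. Its matrix entries and the
constants span an invariant space $U$ of functions whose $1$-jets fill $J^1Z$.
Hence $J^1Z$ is a symmetric contact space of $G_1\ltimes U$.
\end{ex}

We conclude with a remark on homogeneity. An example of Zalabov\'a~\cite{Z}
shows that a Lie group containing a symmetry at every point need not be
transitive. Our results still apply to almost all of such a manifold.

\begin{prop}
Let a second countable Lie group act by contactomorphisms on a contact manifold
$M$ of dimension at least $3$, and suppose that it contains a symmetry at every
point. Then the open orbits of its identity component $G$ are symmetric contact
spaces, and the complement of their union has measure zero.
\end{prop}

\Pf We may assume that the action is effective. Any element near an involution
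$s$ is $G$-conjugate to $s\exp x$, with $x$ small and fixed by $\Ad_s$, and
this is an involution only if $x=0$. So the involutions fall into countably
many $G$-conjugacy classes, with representatives $s_j$. The points at which
$s_j$ is a symmetry form a one-dimensional submanifold $C_j$, possibly empty,
and the images of the maps $G\times C_j\to M$ cover $M$. By Sard's theorem,
almost every point of $M$ lies on the orbit of some $c\in C_j$ with
$T_c(Gc)+T_cC_j=T_cM$. Since $T_c(Gc)$ is $s_j$-invariant, it contains the
$(-1)$-eigenspace $\D_c$. As $\D$ has no integral hypersurfaces, $Gc$ is open.
Finally, a symmetry at a point of an open orbit normalizes $G$ and preserves
that orbit. \EPf

\end{document}
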